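\documentclass[10pt,twoside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}
\title{The blow-up limits of the prescribed $Q$-curvature equation on open domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{trmA}{Theorem}
\renewcommand{\thetrmA}{\Alph{trmA}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\newenvironment{rmk}{\medskip\noindent\emph{Remark.}}{\medskip}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\begin{abstract}
We classify the limits of non-compact sequences of solutions to $(-\Delta)^mu_k=V_ke^{2mu_k}$ with bounded volume on open domains of $\R^{2m}$, $m\ge2$. With no assumption on the derivatives of $u_k$ or on the sign of $V_k$, the $Q$-curvature is quantized wherever the polyharmonic part of $u_k$ lies below a logarithmic threshold, in particular outside the zero set of the polyharmonic blow-up profile. Conversely, every finite measure which is quantized outside this set is a limit. For a fixed Lipschitz curvature, for instance a constant one, exactly two more conditions have to be added. The classification is complete in dimension $4$. In higher dimension it is complete locally, and also when the domains exhaust $\R^{2m}$.
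\end{abstract}

\section{Introduction}

Fix an integer $m\ge2$, write $n:=2m$, and let $\Omega\subset\R^n$ be open and connected. This paper is about sequences of functions $u_k\in C^{2m}(\Omega_k)$ such that
\begin{equation}\label{eq}
(-\Delta)^mu_k=V_ke^{nu_k}\quad\text{in }\Omega_k,
\end{equation}
with
\begin{equation}\label{Vk}
V_k\to V_0\quad\text{in }C^0_{\loc}(\Omega)
\end{equation}
and
\begin{equation}\label{area}
\sup_k\int_{\Omega_k}e^{nu_k}dx<\infty.
\end{equation}
The open sets $\Omega_k\subset\Omega$ are only required to contain any given compact subset of $\Omega$ for $k$ large. The basic case is $\Omega_k=\Omega$.

In geometric terms, \eqref{eq} says that the metric $e^{2u_k}|dx|^2$ has $Q$-curvature $V_k$, and \eqref{area} bounds its volume. The model is the round sphere, which in stereographic coordinates corresponds to $\eta_0(x)=\log\frac2{1+|x|^2}$:
\begin{equation}\label{eta0}
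(-\Delta)^m\eta_0=U:=(n-1)!\,e^{n\eta_0},\qquad \int_{\R^n}U\,dx=(n-1)!\vol(S^n)=:\Lambda_1.
\end{equation}
The dilations $\eta_0(kx)+\log k$, called spherical bubbles, concentrate the curvature $\Lambda_1$ at a point. Our aim is to determine everything else that can happen.

\medskip

In dimension $2$ blow-up takes place at finitely many points (Brezis and Merle \cite{BM}), and each of them carries an integer multiple of $\Lambda_1$ (Li and Shafrir \cite{LS}), which can be larger than $\Lambda_1$ (X.~Chen \cite{che}). For $m\ge2$ neither finiteness nor quantization survives. Chang and Chen \cite{CC} found entire solutions with any total curvature in $(0,\Lambda_1)$, and Adimurthi, Robert and Struwe \cite{ARS} found sequences blowing up on a hyperplane. Both properties are restored by bounds on the Laplacian. This was shown by Robert \cite{rob} for $m=2$ and $V_0>0$, and by Martinazzi in general.

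\begin{trmA}[{\cite[Theorem 1]{mar2}}]\label{trmA}
Let $(u_k)$ satisfy \eqref{eq}--\eqref{area} with $\Omega_k=\Omega$ and $V_0$ bounded. Assume that for some ball $B\subset\Omega$
\begin{equation}\label{Delta}
\|\Delta u_k\|_{L^1(B)}\le C\quad\text{and}\quad\|(\Delta u_k)^-\|_{L^1(\Omega)}\le C.
\end{equation}
Then, up to a subsequence, either $u_k$ converges in $C^{2m-1}_{\loc}(\Omega)$, or there is a finite (possibly empty) set $S=\{x^{(i)}\}\subset\{V_0>0\}$ such that $u_k\to-\infty$ locally uniformly in $\Omega\setminus S$ and $V_ke^{nu_k}dx\rightharpoonup\sum_iL_i\Lambda_1\delta_{x^{(i)}}$, with $L_i\in\N:=\{1,2,\dots\}$.
\end{trmA}

Without \eqref{Delta} the blow-up is governed by a polyharmonic function, see \cite{ARS}, \cite{mar1}, \cite{hyd}. Set
$$\mathcal K(\Omega):=\{\vp\in C^\infty(\Omega):\Delta^m\vp=0,\ \vp\le0,\ \vp\not\equiv0\},\qquad S_\vp:=\{\vp=0\}.$$
Given $\vp\in\mathcal K(\Omega)$ and a finite non-negative Borel measure $\nu$ on $\Omega$, we say that $(u_k)$ has the \emph{blow-up limit} $(\vp,\nu)$ if, for some $\beta_k\to\infty$,
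$$\frac{u_k}{\beta_k}\to\vp\quad\text{in }L^1_{\loc}(\Omega),\qquad e^{nu_k}dx\rightharpoonup\nu\quad\text{as measures in }\Omega.$$
The curvature measures $V_ke^{nu_k}dx$ then converge to $V_0\nu$. We call $\nu$ \emph{quantized} in an open set if there it is a locally finite (possibly empty) sum
$$\sum_iL_i\frac{\Lambda_1}{V_0(x^{(i)})}\,\delta_{x^{(i)}},\qquad V_0(x^{(i)})>0,\quad L_i\in\N.$$
Two conditions on the pair $(\vp,\nu)$ will play a role.
\begin{itemize}
\item[(Q)] $\nu$ is quantized in $\Omega\setminus S_\vp$.
\item[(B)] $\nabla\vp=0$ on $\supp\nu$, and $V_0(x)\nu(\{x\})\le\Lambda_1$ whenever $\nabla^2\vp(x)$ is negative definite.
\end{itemize}

The strongest earlier result known to us is due to Hyder \cite{hyd}. For $V_0>0$ he proved that (Q) holds, and that (B) holds if $(V_k)$ is bounded in $C^1_{\loc}$. This leaves two problems: when quantization persists on $S_\vp$, and which pairs $(\vp,\nu)$ actually occur. On the second one there are partial results. Hyder, Iula and Martinazzi \cite{HIM} constructed solutions blowing up on any $S_\vp$ with prescribed total curvature below $\Lambda_1/2$, and with larger total curvature in some radial cases. For $m\ge3$, Hyder and Martinazzi \cite{HM2} glued, among radial functions, a spherical bubble to a blow-up on a sphere. Examples with curvature above $\Lambda_1$ at a point where $\nabla^2\vp=0$ appear in \cite{hyd}. Gluing without symmetry is posed as an open problem in \cite{HIM} and \cite{HM2}, and the latter paper asks what restricts the position of the bubbles.

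To state our first result, let $G(x):=\frac2{\Lambda_1}\log\frac1{|x|}$, so that $(-\Delta)^mG=\delta_0$. In an open set $\omega\subset\subset\Omega$ write
\begin{equation}\label{split}
u_k=v_k+h_k,\qquad v_k:=G*(1_\omega V_ke^{nu_k}),\qquad\Delta^mh_k=0.
\end{equation}
For a sequence with a blow-up limit and $x_0\in\omega$ we define the \emph{depth}
$$d(x_0):=\lim_{r\to0}\limsup_{k\to\infty}\frac{-\sup_{B_r(x_0)}h_k}{\log\beta_k}.$$
It does not depend on $\omega$, since near $x_0$ a change of $\omega$ alters $h_k$ by $O(1)$. We shall see that $h_k/\beta_k\to\vp$ locally uniformly, so that $d=+\infty$ outside $S_\vp$.

\begin{trm}\label{trm1}
Let $(u_k)$ satisfy \eqref{eq}--\eqref{area}. Then a subsequence either converges in $C^{2m-1}_{\loc}(\Omega)$ or has a blow-up limit. Whenever $(u_k)$ has a blow-up limit $(\vp,\nu)$, the following holds.
\begin{itemize}
\item[(i)] The measure $\nu$ is quantized in a neighbourhood of every $x_0\in\Omega$ such that
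\begin{equation}\label{depth}
d(x_0)>\max\Big\{\theta-\frac12,\,0\Big\},\qquad\text{where }\theta:=\frac{V_0(x_0)\nu(\{x_0\})}{\Lambda_1}.
\end{equation}
\item[(ii)] Condition (Q) holds, and $u_k\to-\infty$ locally uniformly in $\Omega\setminus(S_\vp\cup\supp\nu)$.
\item[(iii)] If $(V_k)$ is bounded in $C^{0,1}_{\loc}(\Omega)$, then (B) holds.
\end{itemize}
\end{trm}

Parts (ii) and (iii) extend Hyder's theorems to curvatures of arbitrary sign. Part (i) replaces the condition $h_k\le-c\beta_k$ by one of order $\log\beta_k$, and thus also applies on $S_\vp$. The threshold \eqref{depth} is attained for $\frac12\le\theta<1$, see the remark after Proposition \ref{local}. Notice also that either bound in \eqref{Delta} alone, or a bound for $\nabla u_k$ in $L^1(B)$, makes $\vp$ subharmonic, whence $S_\vp=\emptyset$. So each of them gives quantization in all of $\Omega$, as was asked in the last section of \cite{mar2}; for $V_0>0$ this follows from \cite{hyd}.

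Our main result says that there are no restrictions besides (Q) and (B).

\begin{trm}\label{trm2}
Let $V_0\in C^0(\Omega)$, $\vp\in\mathcal K(\Omega)$, and let $\nu$ be a finite non-negative Borel measure on $\Omega$. If $m\ge3$, assume one of the following:
\begin{itemize}
\item[(H1)] no component of $\{\vp<0\}$ is relatively compact in $\Omega$;
\item[(H2)] $\vp$ is a polynomial of degree less than $2m$;
\item[(H3)] $\nu(S_\vp)=0$, or $\nu$ is a multiple of a Dirac mass.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] $(\vp,\nu)$ is the blow-up limit of a sequence satisfying \eqref{eq}--\eqref{area} if and only if (Q) holds;
\item[(b)] if $V_0$ is locally Lipschitz, $(\vp,\nu)$ is the blow-up limit of such a sequence with $V_k\equiv V_0$ if and only if (Q) and (B) hold.
\end{itemize}
\end{trm}

In dimension $4$ there is no extra hypothesis. In every dimension (H1) holds on all small balls around any given point, and (H2) always holds when $\Omega=\R^n$ (see the remark after Proposition \ref{dense}). So the classification is complete in these cases too. We do not know whether (H1)--(H3) can be dropped altogether for $m\ge3$. The solutions that we construct are defined on sets $\Omega_k\subset\subset\Omega$. If $\Omega$ is bounded and convex, with $0\in\Omega$, the functions $u_k(t_kx)+\log t_k$ for suitable $t_k\uparrow1$ are defined on all of $\Omega$, have curvature $V_k(t_kx)$, and have the same blow-up limit.

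For example, take $\vp=-x_1^2$ on a ball. Then every finite measure on $\{x_1=0\}$ is a limit of volume measures of metrics with constant $Q$-curvature. Thanks to (H3), the local quantization problem is settled for every $m$ and every $\vp$.

\begin{cor}\label{cor}
Let $\vp\in\mathcal K(\Omega)$, $x_0\in\Omega$ and $V_k\equiv(n-1)!$. As $(\vp,\nu)$ ranges over the blow-up limits with this $\vp$, the set of values of $(n-1)!\,\nu(\{x_0\})/\Lambda_1$ is $\{0\}$ if $\nabla\vp(x_0)\ne0$. If $\nabla\vp(x_0)=0$, it is given by the following table.
$$\begin{array}{c|cc}
&\nabla^2\vp(x_0)\text{ negative definite}&\text{otherwise}\\\hline
\vp(x_0)<0&\{0,1\}&\{0,1,2,\dots\}\\
\vp(x_0)=0&[0,1]&[0,\infty)
\end{array}$$
\end{cor}

Theorem \ref{trm1} is proved in Section \ref{sec1} and Theorem \ref{trm2} in Section \ref{sec2}. Section \ref{sec3} lists what remains open. Polyharmonic always means $\Delta^mh=0$, and $C$ stands for positive constants whose value may vary.

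\section{Proof of Theorem \ref{trm1}}\label{sec1}

On balls of radius $\beta_k^{-1/2}$ the polyharmonic part has bounded rescaled Laplacian, so Theorem \ref{trmA} applies. What these balls leave out is estimated with Jensen's inequality, as in \cite{BM}. The idea of applying Theorem \ref{trmA} after rescaling by a power of $\beta_k$ comes from \cite{hyd}. The first proposition is essentially contained in \cite{ARS}, \cite{mar1} and \cite{hyd}.

\begin{prop}\label{profile}
Let $(u_k)$ satisfy \eqref{eq}--\eqref{area}. Then a subsequence converges in $C^{2m-1}_{\loc}(\Omega)$ or has a blow-up limit. If $(u_k)$ has a blow-up limit $(\vp,\nu)$, then $h_k/\beta_k\to\vp$ in $C^\infty_{\loc}(\omega)$.
\end{prop}

\begin{proof}
By Fubini's theorem $v_k$ and $\Delta v_k$ are bounded in $L^1(\omega)$. Since $u_k^+\le e^{nu_k}$, so is $h_k^+$. By Pizzetti's formula the mean over $B_t(x)$ of a polyharmonic function $h$ is a polynomial in $t^2$ of degree at most $m-1$. Hence $|\int_{B_{2s}(x)}h|\le C\int_{B_s(x)}|h|$, and writing $|h|=2h^+-h$ we get
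$$\int_{B_{2s}(x)}|h|\,dy\le2\int_{B_{2s}(x)}h^+dy+C\int_{B_s(x)}|h|\,dy.$$
Fix a ball $B\subset\subset\Omega$, set $\beta_k:=\|u_k\|_{L^1(B)}$, and take $\omega\supset\bar B$ connected. Using chains of balls we find that $h_k/(1+\beta_k)$ is bounded in $L^1_{\loc}(\omega)$, hence in $C^\infty_{\loc}(\omega)$. We now let $\omega$ exhaust $\Omega$.

If $(\beta_k)$ has a bounded subsequence, then along it $u_k$ and $\Delta u_k$ are bounded in $L^1_{\loc}(\Omega)$. Theorem \ref{trmA} applies on subdomains, and its second alternative is excluded by the $L^1$-bound. If $\beta_k\to\infty$, a subsequence of $u_k/\beta_k$ converges in $L^1_{\loc}(\Omega)$ to a polyharmonic $\vp\le0$ with $\|\vp\|_{L^1(B)}=1$, and by \eqref{area} we may assume that $e^{nu_k}dx$ converges. The last claim holds because $v_k/\beta_k\to0$ in $L^1(\omega)$.
\end{proof}

\begin{prop}\label{peak}
Let $\rho_k\to0$, and let $u_k$ solve $(-\Delta)^mu_k=V_ke^{nu_k}$ in $B_{\rho_k}(x_k)$. Assume that on these balls $\int e^{nu_k}dx\le C$, $\sup|V_k-\kappa|\to0$ for a constant $\kappa$, and
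$$u_k=G*F_k+h_k,\qquad\|F_k\|_{L^1(\R^n)}\le C,\qquad|\Delta h_k|\le C\rho_k^{-2},$$
with $F_k$ compactly supported. If $\rho_ke^{u_k(x_k)}\to\infty$, then $\kappa>0$ and, up to a subsequence, there is $L\in\N$ such that
$$\int_{B_{\ve\rho_k}(x_k)}e^{nu_k}dx\to\frac{L\Lambda_1}\kappa\quad\text{for every sufficiently small }\ve>0.$$
\end{prop}

\begin{proof}
Set $\tilde u_k(y):=u_k(x_k+\rho_ky)+\log\rho_k$. Since $|\Delta G(x)|\le C|x|^{-2}$,
$$\int_{B_1}|\Delta\tilde u_k|\,dy\le C\rho_k^{2-n}\int_{\R^n}|F_k(z)|\int_{B_{\rho_k}(x_k)}\frac{dx}{|x-z|^2}\,dz+C\le C.$$
Apply Theorem \ref{trmA} on $B_1$. As $\tilde u_k(0)\to\infty$, the second alternative holds and $0\in S$.
\end{proof}

\begin{prop}\label{local}
Parts (i) and (ii) of Theorem \ref{trm1} hold.
\end{prop}

\begin{proof}
Let $x_0$ satisfy \eqref{depth}. Choose $\theta'>\max\{\theta,\frac12\}$ and $d'$ with $\theta'-\frac12<d'<d(x_0)$. For $r<\frac14$ small enough and $B:=B_r(x_0)\subset\subset\omega$ we have, along a subsequence,
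\begin{equation}\label{choice}
\int_BV_k^+e^{nu_k}dx\le\theta'\Lambda_1,\qquad h_k\le-d'\log\beta_k\quad\text{in }B.
\end{equation}
Set $\rho_k:=\beta_k^{-1/2}$. By Proposition \ref{profile}, $|\Delta h_k|\le C\rho_k^{-2}$ near $\bar B$.

\medskip\noindent\emph{Step 1.}
We select sequences $x_{i,k}\in B$ inductively, starting with none. Suppose that $x_{1,k},\dots,x_{N,k}$ have been chosen, and that for some $\ve>0$ the functions $\rho_ke^{u_k}$ are not uniformly bounded on $B\setminus\bigcup_{i}B_{\ve\rho_k}(x_{i,k})$. Then, passing to a subsequence, we pick convergent points $x_{N+1,k}$ in these sets with $\rho_ke^{u_k(x_{N+1,k})}\to\infty$.

Let $y_i:=\lim_kx_{i,k}$. By Proposition \ref{peak} we have $V_0(y_i)>0$, and for small $\ve$ the disjoint balls $B_{i,k}:=B_{2\ve\rho_k}(x_{i,k})$ satisfy
\begin{equation}\label{balls}
\int_{B_{i,k}}e^{nu_k}dx\to\frac{L_i\Lambda_1}{V_0(y_i)},\qquad L_i\in\N.
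\end{equation}
By \eqref{area} the selection stops after finitely many steps. We then fix $\ve$ such that \eqref{balls} holds for all $i$, and set $A_k:=B_{r/2}(x_0)\setminus\bigcup_iB_{i,k}$. For $x\in A_k$ and $k$ large,
\begin{equation}\label{density}
e^{nu_k}\le C\rho_k^{-n}\quad\text{on }B_{\ve\rho_k}(x).
\end{equation}

\medskip\noindent\emph{Step 2.}
Let $x\in A_k$. From \eqref{density} and \eqref{area} we get
$$\int_B\log\Big(\frac{\rho_k+|x-y|}{|x-y|}\Big)e^{nu_k(y)}dy\le C.$$
The contribution of $\omega\setminus B$ to $v_k(x)$ is bounded. By \eqref{choice} there is a probability measure $P_k$ on $B$ with $V_k^+e^{nu_k}dy\le\theta'\Lambda_1P_k$. Since $\rho_k+|x-y|<1$ for $y\in B$, we obtain
\begin{equation}\label{vk}
v_k(x)\le C+2\theta'\int_B\log\frac1{\rho_k+|x-y|}\,dP_k(y).
\end{equation}
Jensen's inequality, \eqref{choice} and $2\theta'>1$ now give
$$\int_{A_k}e^{nu_k}dx\le C\beta_k^{-nd'}\int_B\int_{\R^n}\frac{dx}{(\rho_k+|x-y|)^{2n\theta'}}\,dP_k(y)=C\beta_k^{n(\theta'-\frac12-d')}\to0.$$
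Together with \eqref{balls} this shows that $\nu$ is quantized in $B_{r/2}(x_0)$, which proves (i).

\medskip\noindent\emph{Step 3.}
If $\vp(x_0)<0$, then $d(x_0)=+\infty$, so (Q) follows from (i). Suppose in addition that $x_0\notin\supp\nu$, and let $x_k\to x_0$. No $y_i$ equals $x_0$, hence $x_k\in A_k$ for $k$ large. By \eqref{vk}, $u_k(x_k)\le h_k(x_k)+C\log\beta_k\to-\infty$. This argument applies to every subsequence of $(u_k)$, and (ii) follows.
\end{proof}

\begin{rmk}
For $\theta\in(0,1)$ there is an entire solution with $Q$-curvature $(n-1)!$, total curvature $\theta\Lambda_1$, and $u(x)=-|x|^2-2\theta\log|x|+c+o(1)$ at infinity \cite[Theorem 1.1]{HM1}. The sequence $u(kx)+\log k$ has $\beta_k=k^2$ and $\vp=-|x|^2$. Moreover $h_k=-k^2|x|^2+(1-2\theta)\log k+O(1)$ on annuli around $0$, hence also near $0$. Thus $d(0)=\theta-\frac12$, while $\nu$ is not quantized near $0$.
\end{rmk}

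For part (iii) we follow the Pohozaev argument of \cite{hyd}.

\begin{prop}\label{poho}
If $(V_k)$ is bounded in $C^{0,1}_{\loc}(\Omega)$, every blow-up limit satisfies (B).
\end{prop}

\begin{proof}
On $S_\vp$ the function $\vp$ is maximal, so $\nabla\vp=0$ there. By (Q) it is then enough to consider a point $x_0$ with $M:=V_0(x_0)\nu(\{x_0\})>0$ which either lies outside $S_\vp$ or is a non-degenerate zero of $\vp$. In both cases, for small $r$ and $\omega:=B_{3r}(x_0)$, part (ii) gives $u_k\to-\infty$ locally uniformly in $\omega\setminus\{x_0\}$. We may also assume $V_k>0$ in $\omega$.

Take $\chi\in C_c^\infty(B_{2r}(x_0))$ with $\chi\ge0$ and $\chi=1$ on $B_r(x_0)$. Set $f_k:=\chi V_ke^{nu_k}$ and $M_k:=\int f_k\,dx\to M$. The gradient of $v_k-G*f_k$ is bounded on $B_{2r}(x_0)$, hence
$$\nabla f_k=nf_k\nabla(G*f_k)+nf_k\nabla h_k+R_k,\qquad|R_k|\le Ce^{nu_k}1_{B_{2r}(x_0)}.$$
Integrate this identity. The first term on the right gives zero because $\nabla G$ is odd, so $\int f_k\nabla h_k\,dx=O(1)$. Dividing by $\beta_k$ we find $M\nabla\vp(x_0)=0$.

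Assume now that $\nabla^2\vp(x_0)$ is negative definite. For $r$ small and $k$ large, $h_k$ is concave on $B_{2r}(x_0)$ and has a maximum point $z_k\to x_0$. Multiply the identity by $x-z_k$ and integrate. By symmetrization $\int f_k\,(x-z_k)\cdot\nabla(G*f_k)\,dx=-M_k^2/\Lambda_1$, and therefore
$$\frac{M_k^2}{\Lambda_1}-M_k=\int f_k\,(x-z_k)\cdot\nabla h_k\,dx+o(1)\le o(1).$$
Hence $M\le\Lambda_1$.
\end{proof}

This completes the proof of Theorem \ref{trm1}.

\section{Proof of Theorem \ref{trm2}}\label{sec2}

The necessity of (Q) and (B) is part of Theorem \ref{trm1}. For sufficiency we first construct solutions for profiles in good position (Proposition \ref{glue}), and then perturb $\vp$ to such a profile. In the construction the spherical bubbles are treated perturbatively, in the tradition of \cite{BP} and \cite{CMM}. The non-quantized masses are treated by an a priori bound coming from Theorem \ref{trmA}, as in \cite{WY} and \cite{HM1}. A single Leray--Schauder argument couples the two.

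Let $X$ be the Banach space of continuous functions on $\R^n$ with finite norm $\|w\|:=\sup|w(y)|/(1+|y|)$. With $U$ as in \eqref{eta0}, set $Kw:=G*(nUw)$. We have $G*U=\eta_0-\log2$. Indeed $G*U-\eta_0$ is constant by Liouville's theorem, and $G*U(0)=0$ because $U\,dy$ is invariant under inversion.

\begin{prop}\label{linear}
There is a bounded linear map $\mathcal S:X\to X\times\R\times\R^n$ such that $(w,\gamma,b)=\mathcal Sq$ solves
$$w-Kw-\gamma-b\cdot y=q.$$
\end{prop}

\begin{proof}
The space $H:=L^2(U\,dy)$ contains $X$, since $n>2$. On $H$ the operator $K$ is self-adjoint and Hilbert--Schmidt, and by the Cauchy--Schwarz inequality it is bounded from $H$ to $X$. It therefore suffices to show that $H$ is the sum of the range of $I-K$ and of the affine functions. By the Fredholm alternative, we must show that $\psi=0$ whenever $\psi=K\psi$ and $\psi$ is orthogonal to the affine functions.

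Lift $\psi$ to $S^n$ by stereographic projection. If $\xi,\xi'\in S^n$ correspond to $y,y'$, then $|\xi-\xi'|=e^{(\eta_0(y)+\eta_0(y'))/2}|y-y'|$. As $\psi$ has mean zero,
$$\psi(\xi)=n!\int_{S^n}G(\xi-\xi')\psi(\xi')\,d\xi'+\text{const}.$$
The kernel $G(\xi-\xi')$ acts on spherical harmonics of degree $\ell\ge1$ as multiplication by $[\ell(\ell+1)\cdots(\ell+n-1)]^{-1}$, see \cite{bec}. So $\psi$ has degree one, that is,
$$\psi(y)=\frac{2a\cdot y+a_0(1-|y|^2)}{1+|y|^2}.$$
Orthogonality to the linear functions gives $a=0$. Since $\int U\psi\,dy=0$, we have $K\psi\to0$ at infinity, and this gives $a_0=0$.
\end{proof}

Clusters of $L$ bubbles will be arranged according to the function
$$E_{A,L}(p_1,\dots,p_L):=\frac12\sum_{l}Ap_l\cdot p_l-2\sum_{l<l'}\log|p_l-p_{l'}|,$$
where $A$ is a symmetric matrix and the points $p_l\in\R^n$ are distinct. We call $A$ \emph{$L$-regular} if $E_{A,L}$ has a non-degenerate critical point.

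\begin{prop}\label{regular}
Every symmetric matrix is a limit of $1$-regular matrices. If $A$ is not negative definite and $L\in\N$, then $A$ is a limit of $L$-regular matrices having a positive eigenvalue.
\end{prop}

\begin{proof}
A matrix is $1$-regular when it is invertible. For the second claim we may assume that $Ae=\kappa e$ with $\kappa>0$ and $|e|=1$. On $\{t_1<\dots<t_L\}$ the function $E_{A,L}(t_1e,\dots,t_Le)$ has positive definite Hessian, and it tends to $+\infty$ at the boundary and at infinity. So it has a minimum (this is Stieltjes' equilibrium for the zeros of the Hermite polynomials).

The function $E_{A,L}$ is invariant under the simultaneous reflections $p_l\mapsto2(p_l\cdot e)e-p_l$. Hence the minimum is a critical point of $E_{A,L}$, and the Hessian there splits into a positive definite longitudinal block and a transversal block. Replacing $A$ by $A+t(I-e\otimes e)$ keeps the critical point and only adds $tI$ to the transversal block. This block is then invertible for all but finitely many $t$.
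\end{proof}

From now on $D\subset\subset\Omega$ is open, and $\mathcal H$ is the space of functions which are polyharmonic in some neighbourhood of $\bar D$.

\begin{prop}\label{glue}
Let $V$ be Lipschitz on $\bar D$ and $\vp,\psi_1,\dots,\psi_J\in\mathcal H$. Let $O_1,\dots,O_J\subset\subset D$ be open sets with disjoint closures, and let $z_1,\dots,z_I\in D\setminus\bigcup_j\bar O_j$ be distinct. Let $s_j>0$ and $L_i\in\N$. We allow $I=0$ or $J=0$. Assume that
\begin{gather}
\max_{\bar O_j}\vp=0,\qquad\vp<0\ \text{ on }\bar D\setminus\textstyle\bigcup_jO_j,\label{g1}\\
\sum_{j'}|\psi_{j'}-\delta_{jj'}|\le\frac12\ \text{ on }\bar O_j,\qquad s_j\max_{\bar O_j}V<\Lambda_1,\qquad V(z_i)>0.\label{g2}
\end{gather}
Then for $\beta$ large there are solutions $u_\beta\in C^{2m}(D)$ of $(-\Delta)^mu_\beta=V_\beta e^{nu_\beta}$ with $\int_{O_j}e^{nu_\beta}dx=s_j$ such that, as $\beta\to\infty$, $V_\beta\to V$ uniformly, $u_\beta/\beta\to\vp$ in $L^1(D)$, and
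$$1_{D'}\,e^{nu_\beta}dx\rightharpoonup\sum_iL_i\frac{\Lambda_1}{V(z_i)}\delta_{z_i}\quad\text{as measures on }\bar D,\qquad D':=D\setminus\textstyle\bigcup_jO_j.$$
One can take $V_\beta=V$ if, in addition,
\begin{equation}\label{g3}
\nabla\vp(z_i)=0\quad\text{and}\quad\nabla^2\vp(z_i)\text{ is }L_i\text{-regular for every }i.
\end{equation}
\end{prop}

\begin{proof}
Below $\beta$ is large, and constants depend neither on $\beta$ nor on the unknowns.

\medskip\noindent\emph{Step 1. The unknowns.}
List the points $z_i$, each repeated $L_i$ times, as $z^1,\dots,z^N$. Let $E(p_1,\dots,p_N)$ be the sum over $i$ of the functions $E_{\nabla^2\vp(z_i),L_i}$, each evaluated at the $p_l$ with $z^l=z_i$. If \eqref{g3} holds, let $\bar p$ be a non-degenerate critical point of $E$. Otherwise let $\bar p$ be any $N$-tuple of distinct points. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and set $r:=\beta^{-2}$.

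The unknown is
$$\mathbf x=(f,c,\zeta,\sigma,W)\in Y:=L^\infty(D)\times\R^J\times(\R^n)^N\times\R^N\times X^N.$$
It ranges in the closure of the bounded open set $\mathcal U\ni0$ defined by
\begin{gather}
\|f\|_{L^\infty(D)}<\beta^n,\label{U1}\\
\begin{gathered}
\|f\|_{L^\infty(D')}<1,\qquad\|f\|_{L^1(D)}<1+\textstyle\sum_js_j,\qquad|c_j|<\beta^{1/4},\\
|\zeta|<\beta^{-1/5},\qquad|\sigma_l|<\beta^{1/3},\qquad\|W_l\|<\beta^{1/3}.
\end{gathered}\label{U2}
\end{gather}
Given $\mathbf x$, the centres, scales and densities of the bubbles are defined by
\begin{gather*}
\xi_l:=z^l+\beta^{-1/2}(\bar p_l+\zeta_l),\qquad\lambda_l:=e^{\beta\vp(\xi_l)+\sigma_l},\qquad R_l:=\frac r{\lambda_l},\qquad w_l:=\lambda_lW_l,\\
F_l(y):=\chi\Big(\frac y{R_l}\Big)U(y)e^{nw_l(y)},\qquad g_l(x):=\lambda_l^{-n}F_l\Big(\frac{x-\xi_l}{\lambda_l}\Big).
\end{gather*}
We also set $\chi_l(x):=\chi((x-\xi_l)/r)$ and, extending $Vf$ by zero,
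$$u:=\beta\vp+\sum_jc_j\psi_j+G*(Vf)+\sum_lG*g_l.$$

\medskip\noindent\emph{Step 2. Estimates on $\bar{\mathcal U}$.}
We have $|\xi_l-\xi_{l'}|\ge\beta^{-1/2}/C$ for $l\ne l'$, and $e^{-C\beta}\le\lambda_l\le e^{-\beta/C}$. Moreover $\|w_l\|\le1/R_l$, so $|w_l|\le2$ on $B_{R_l}$. Set $Z_l:=F_l-U-nUw_l$. Considering separately $|y|\le R_l/2$ and $|y|\ge R_l/2$, we find
$$|Z_l(y)|\le CR_l^{-2}(1+|y|)^2U(y).$$
The right-hand side decays like $|y|^{2-2n}$, with $2n-2>n$, and $R_l^{-2}=\lambda_l^2\beta^4$. Hence
\begin{equation}\label{e1}
\|G*Z_l\|\le\lambda_l,\qquad\alpha_l:=\frac1{\Lambda_1}\int_{\R^n}F_l\,dy=1+O(\lambda_l\beta^{1/3}).
\end{equation}

Splitting the integral at distance $1/\beta$ gives $|G*(Vf)|\le C\log\beta$ in $D$. Near the points $z_i$ we have $|\nabla G*(Vf)|\le C$, because $|f|\le1$ on $D'$. Since $g_l\le C\lambda_l^n|x-\xi_l|^{-2n}\le1$ outside $B_{r/4}(\xi_l)$, we also have $|G*g_l|\le C\log\beta$ in $D\setminus B_{r/2}(\xi_l)$. With \eqref{g2} this yields
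\begin{equation}\label{e2}
\begin{aligned}
|u-\beta\vp|&\le C\beta^{1/4}&&\text{in }D\setminus\textstyle\bigcup_lB_{r/2}(\xi_l),\\
|u-c_j-\beta\vp|&\le\tfrac12\beta^{1/4}+C\log\beta&&\text{in }O_j.
\end{aligned}
\end{equation}

The field acting on the $l$-th bubble, and the main part of its gradient, are
$$\Phi_l:=u-G*g_l+\frac1n\log\frac V{(n-1)!},\qquad\Gamma_l:=\beta\nabla\vp(\xi_l)-2\sum_{l'\ne l}\frac{\xi_l-\xi_{l'}}{|\xi_l-\xi_{l'}|^2}.$$
On $B_{2r}(\xi_l)$ the function $\beta\nabla\vp$ oscillates by $O(\beta r)$. On the same ball, for $l'\ne l$, we use \eqref{e1} and $\supp g_{l'}\subset B_r(\xi_{l'})$ to get
$$\nabla G*g_{l'}=-2\frac{\xi_l-\xi_{l'}}{|\xi_l-\xi_{l'}|^2}+O(\beta r).$$
Since $V$ is Lipschitz and $|c_j|\le\beta^{1/4}$, we conclude that
\begin{equation}\label{e3}
|\Phi_l-\beta\vp|+|\nabla\Phi_l-\Gamma_l|\le C\beta^{1/4}\quad\text{a.e. in }B_{2r}(\xi_l).
\end{equation}
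Therefore
$$q_l(y):=\chi\Big(\frac y{2R_l}\Big)\big(\Phi_l(\xi_l+\lambda_ly)-\Phi_l(\xi_l)-\lambda_l\Gamma_l\cdot y\big)$$
satisfies $\|q_l\|\le C\lambda_l\beta^{1/4}$. Finally $|\Gamma_l|\le C\beta$, and under \eqref{g3}
\begin{equation}\label{e4}
\beta^{-1/2}\Gamma=\nabla E(\bar p+\zeta)+O(\beta^{-1/2})=\nabla^2E(\bar p)\zeta+O(\beta^{-2/5}).
\end{equation}

\medskip\noindent\emph{Step 3. The map.}
Define $T\mathbf x=(\hat f,\hat c,\hat\zeta,\hat\sigma,\hat W)$ by
\begin{align*}
(\hat W_l,\gamma_l,b_l)&:=\mathcal S\big(\lambda_l^{-1}(q_l+G*Z_l)\big),\\
\hat\sigma_l&:=\sigma_l+\Phi_l(\xi_l)-\log2-\lambda_l\gamma_l-(2\alpha_l-1)\log\lambda_l,\\
\hat\zeta&:=\zeta-\beta^{-1/2}(\nabla^2E(\bar p))^{-1}(\Gamma-b)\ \text{ under \eqref{g3}},\qquad\hat\zeta:=0\ \text{ otherwise},\\
\hat c_j&:=c_j-\frac1n\log\Big(\frac1{s_j}\int_{O_j}e^{nu}dx\Big),\\
\hat f&:=e^{n(u+\hat c_j-c_j)}\ \text{ on }O_j,\qquad\hat f:=\Big(1-\sum_l\chi_l\Big)e^{nu}\ \text{ on }D'.
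\end{align*}
For fixed $\beta$ the map $T:\bar{\mathcal U}\to Y$ is continuous and compact. Indeed, the densities $g_l$ and the quotients $Z_l/((1+|y|)^2U)$ depend continuously on $\mathbf x$ in the supremum norm. The functions $u$ are bounded and equi-Lipschitz on $\bar D$. The functions $q_l+G*Z_l$ are equi-Lipschitz and uniformly $O(\log(2+|y|))$, hence relatively compact in $X$.

We claim that $T\mathbf x$ satisfies all the strict inequalities \eqref{U2}. First, \eqref{e1} and the bound on $q_l$ give
$$\|\hat W_l\|+|\gamma_l|+|b_l|\le C\beta^{1/4}.$$
By \eqref{e1} and \eqref{e3},
$$\hat\sigma_l=\Phi_l(\xi_l)-\beta\vp(\xi_l)-\log2-\lambda_l\gamma_l-2(\alpha_l-1)\log\lambda_l=O(\beta^{1/4}),$$
and \eqref{e4} gives $|\hat\zeta|\le C\beta^{-1/4}$. By \eqref{g1} the function $\vp$ vanishes at a point of $O_j$, so $\beta^{-n}/C\le\int_{O_j}e^{n\beta\vp}dx\le C$. Then \eqref{e2} gives $|\hat c_j|\le\frac12\beta^{1/4}+C\log\beta$. Finally $\int_{O_j}\hat f\,dx=s_j$ and, again by \eqref{e2},
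\begin{equation}\label{e5}
0\le\hat f\le e^{n\beta\vp+C\beta^{1/4}}\quad\text{in }D.
\end{equation}
In particular $\hat f\le e^{-\beta/C}$ on $D'$. This proves the claim.

\medskip\noindent\emph{Step 4. Existence of a fixed point.}
By the Leray--Schauder theorem it suffices to show that, for $\beta$ large, $\mathbf x=tT\mathbf x$ has no solution with $\mathbf x\in\de\mathcal U$ and $t\in(0,1]$. Suppose that there are such solutions along a sequence $\beta\to\infty$. By Step 3, equality holds in \eqref{U1}. So, up to a subsequence, there are an index $j$ and points $x_\beta\in O_j$ with $f(x_\beta)\ge\beta^n/2$. By \eqref{e5} and \eqref{g1} we may assume that $x_\beta\to x_*\in O_j$.

On $O_j$ we have $f=e^{n\tilde u}$, where $\tilde u:=u+\hat c_j-c_j+\frac1n\log t$. Hence
$$(-\Delta)^m\tilde u=Ve^{n\tilde u}\quad\text{in }O_j,\qquad\int_{O_j}e^{n\tilde u}dx\le s_j,$$
and $\tilde u\in C^{2m}(O_j)$ by Schauder theory. Proposition \ref{peak} applies to $\tilde u$ with $\rho=\beta^{-1/2}$, because $Vf+\sum_lg_l$ is bounded in $L^1$, the remaining part of $\tilde u$ has Laplacian $O(\beta)$, and $\rho e^{\tilde u(x_\beta)}\ge\beta^{1/2}/2$. It gives $s_jV(x_*)\ge\Lambda_1$, which contradicts \eqref{g2}.

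\medskip\noindent\emph{Step 5. The solution.}
Let $\mathbf x=T\mathbf x$. From $\hat c=c$ we get $\int_{O_j}e^{nu}dx=s_j$ and $f=(1-\sum_l\chi_l)e^{nu}$ in $D$. Write $x=\xi_l+\lambda_ly$ with $|y|<R_l$. Since $\hat W_l=W_l$ and $Kw_l+G*Z_l=G*(F_l-U)$,
$$w_l(y)=G*(F_l-U)(y)+\Phi_l(x)-\Phi_l(\xi_l)+\lambda_l\gamma_l+(b_l-\Gamma_l)\cdot(x-\xi_l).$$
We now use $\hat\sigma_l=\sigma_l$, $G*U=\eta_0-\log2$ and $G*g_l(x)=G*F_l(y)-2\alpha_l\log\lambda_l$ to obtain
$$\eta_0(y)+w_l(y)-\log\lambda_l=G*g_l(x)+\Phi_l(x)+(b_l-\Gamma_l)\cdot(x-\xi_l).$$
Multiplying by $n$ and taking exponentials gives
\begin{equation}\label{e6}
g_l=\chi_lVe^{nu}e^{n(b_l-\Gamma_l)\cdot(x-\xi_l)}.
\end{equation}
Therefore $(-\Delta)^mu=Vf+\sum_lg_l=V_\beta e^{nu}$, where
$$V_\beta:=V\Big(1+\sum_l\chi_l\big(e^{n(b_l-\Gamma_l)\cdot(x-\xi_l)}-1\big)\Big).$$
On $\supp\chi_l$ the exponent is $O(\beta r)=O(1/\beta)$, so $V_\beta\to V$ uniformly. Under \eqref{g3} the equation $\hat\zeta=\zeta$ means $b=\Gamma$, and then $V_\beta=V$.

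Set $u_\beta:=u$. It is of class $C^{2m}$ because $V_\beta$ is Lipschitz, and $\|u-\beta\vp\|_{L^1(D)}\le C\beta^{1/4}$. On $D'$ we have $e^{nu}=f+\sum_l\chi_le^{nu}$, so the convergence of the measures follows from \eqref{e5}, \eqref{e6} and \eqref{e1}.
\end{proof}

To perturb $\vp$ we need enough polyharmonic functions. The next proof is a duality argument of Hartogs--Rosenthal type. Its last step uses Fischer's scalar product, compare \cite{ren}.

\begin{prop}\label{dense}
Let $z_1,\dots,z_I\in D$ be distinct.
\begin{itemize}
\item[(i)] Arbitrary $2$-jets at the points $z_i$ are realized by a function in $\mathcal H$.
\item[(ii)] Let $\vp\in\mathcal K(\Omega)$, and assume $m=2$, or (H1), or (H2). Set $\Sigma:=S_\vp\cap\bar D$ and let $e_1,\dots,e_I$ be unit vectors. Then the functions $h\in\mathcal H$ with
\begin{equation}\label{jets}
\nabla h(z_i)=0,\qquad\de_{e_i}^2h(z_i)=0\qquad\text{for all }i
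\end{equation}
are dense in $C^0(\Sigma)$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\Theta$ be a distribution of order at most $2$, supported in $\{z_i\}$, which annihilates $\mathcal H$. Then $G*\Theta$ vanishes outside $\bar D$, hence by analyticity outside $\{z_i\}$. It is locally integrable because $n>2$. So $\Theta=0$, which proves (i).

\medskip\noindent\emph{Step 2.} If $m=2$, then (H1) holds. Indeed, let $O\subset\subset\Omega$ be a component of $\{\vp<0\}$. Both $\vp$ and $\nabla\vp$ vanish on $\de O$, so $1_O\vp\in C^{1,1}_c(\Omega)$. Testing $\Delta^2\vp=0$ with this function gives $\int_O(\Delta\vp)^2dx=0$. Then $\vp\equiv0$ in $O$ by the maximum principle, a contradiction.

\medskip\noindent\emph{Step 3.} Consider a distribution
\begin{equation}\label{Theta}
\Theta=\tau+\sum_i(b_i\cdot\nabla+\kappa_i\de_{e_i}^2)\delta_{z_i},
\end{equation}
with $\tau$ a finite signed measure. Assume that $\Theta$ is supported in a compact null set $F\subset\bar D$ such that every component of $\R^n\setminus F$ meets $\R^n\setminus\bar D$. We claim that $\Theta=0$ if it annihilates all functions harmonic near $\bar D$.

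The potential $|x|^{2-n}*\Theta$ vanishes outside $\bar D$, hence outside $F$. The potentials of $\tau$ and of the first order terms are locally integrable, while $\de^2_{e_i}|x-z_i|^{2-n}$ is not integrable near $z_i$. Hence $\kappa_i=0$ for all $i$. The potential is then a locally integrable function which vanishes almost everywhere, so $\Theta=0$.

\medskip\noindent\emph{Step 4.} Let $\tau$ be a signed measure on $\Sigma$ which annihilates all $h\in\mathcal H$ satisfying \eqref{jets}. By the Hahn--Banach theorem we must show that $\tau=0$. For suitable $b_i$ and $\kappa_i$, the distribution \eqref{Theta} annihilates $\mathcal H$, and it suffices to prove that $\Theta=0$. Under (H1) this follows from Step 3 with $F=\Sigma\cup\{z_i\}$, which is a null set because $\vp$ is analytic.

Under (H2) write $\vp=P^2Q$, where $P,Q$ are real polynomials and $Q$ is square-free. Then $\deg P\le m-1$ and $Q\le0$ in $\Omega$. The zeros of $Q$ in $\Omega$ therefore lie in the algebraic set $\{Q=0,\ \nabla Q=0\}$, which has dimension at most $n-2$ and hence connected complement. If $h$ is harmonic, then $\Delta^m(Ph)=0$, by induction on $\deg P$. So $P\Theta$ annihilates harmonic functions. It has the form \eqref{Theta} and is supported in $F=(\{Q=0\}\cap\bar D)\cup\{z_i\}$. Step 3 gives $P\Theta=0$.

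It remains to check that every polynomial is the sum of a multiple of $P$ and a polyharmonic polynomial. Then $\Theta$ annihilates all polynomials and vanishes. By induction on the degree we may replace $P$ by its top homogeneous part $P_0$ and work with homogeneous polynomials. For the scalar product $\langle p,q\rangle=p(\de)q$, a polynomial $p$ orthogonal to both subspaces is divisible by $|x|^{2m}$ and satisfies $P_0(\de)p=0$. Suppose that $p\ne0$. Write $p=|x|^{2s}q$ and $P_0=|x|^{2j}P_1$, with $q$ and $P_1$ not divisible by $|x|^2$, and let $a:=\deg P_1$. Then $s\ge m>j+a$. We have
\begin{align*}
\Delta(|x|^{2s}q)&=|x|^{2s-2}\big(2s(2s+n-2+2\deg q)\,q+|x|^2\Delta q\big),\\
P_1(\de)(|x|^{2s}q)&=|x|^{2s-2a}\big(2^as(s-1)\cdots(s-a+1)\,P_1q+|x|^2q'\big)
\end{align*}
for a polynomial $q'$. Apply the first formula $j$ times, and then the second one with $s-j$ in place of $s$. Since $|x|^2$ is irreducible, we get $P_0(\de)p\ne0$, a contradiction.
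\end{proof}

\begin{rmk}
We can now justify two claims made after Theorem \ref{trm2}. Near a zero of $\vp$, \L ojasiewicz' gradient inequality shows that $\vp$ has no critical points with $\vp<0$. A relatively compact component of $\{\vp<0\}$ would contain one. So (H1) holds on small balls around a zero, and it is trivial on balls where $\vp<0$. If $\Omega=\R^n$, Pizzetti's formula shows that the mean of $|\vp|=-\vp$ over $B_t$ is $O(t^{2m-2})$. By interior estimates $\vp$ is then a polynomial of degree at most $2m-2$.
\end{rmk}

\noindent\emph{Proof of Theorem \ref{trm2}.}
Assume (Q), and in case (b) also (B). We measure the distance between finite measures by testing against $1$-Lipschitz functions bounded by $1$. By a diagonal argument it suffices to find, on a set $D\subset\subset\Omega$ containing a given compact set and for arbitrarily large $\beta$, a solution $u$ with the following properties: $u/\beta$ is as close as we like to $\vp$ in $L^1(D)$, the measure $1_De^{nu}dx$ is as close as we like to $\nu$, and the curvature is uniformly as close as we like to $V_0$, and equal to $V_0$ in case (b).

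\medskip\noindent\emph{Step 1. Reduction to finitely many points.}
We keep finitely many atoms of $\nu$. The non-atomic part of $\nu$ is carried by $S_\vp$. After discarding a small mass outside a compact set, we cut it into finitely many pieces of small diameter and small mass. We concentrate each piece of positive mass at one of its points which lies in $S_\vp$ and is not an atom. This changes $\nu$ as little as we like, and it preserves (Q), (B) and (H3).

At each atom $x$ with $V_0(x)\nu(\{x\})\ge\Lambda_1$ we split off the largest multiple of $\Lambda_1/V_0(x)$. Thus we may assume that
$$\nu=\sum_{j=1}^Js_j\delta_{a_j}+\sum_{i=1}^IL_i\frac{\Lambda_1}{V_0(z_i)}\delta_{z_i},$$
where the $a_j\in S_\vp$ are distinct, $s_j>0$, $s_jV_0(a_j)<\Lambda_1$, the $z_i$ are distinct, and $V_0(z_i)>0$. Take $D$ containing all these points.

In case (a) let $V$ be a Lipschitz function close to $V_0$ on $\bar D$, and move the $z_i$ slightly so that they differ from the $a_j$. In case (b) let $V:=V_0$. Then (B) gives $\nabla\vp(z_i)=0$ for all $i$. Call $i$ \emph{rigid} if $\nabla^2\vp(z_i)$ is negative definite. For such $i$, (B) gives $L_i=1$ and $z_i\notin\{a_j\}$. Choose unit vectors $e_i$ such that $\de_{e_i}^2\vp(z_i)\ge0$ whenever $i$ is not rigid.

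\medskip\noindent\emph{Step 2. A function peaking at the $a_j$.}
By Proposition \ref{dense}(i) there are $\psi_j\in\mathcal H$ with $\psi_j(a_{j'})=\delta_{jj'}$, whose first and second derivatives vanish at every $z_i$. Take $\delta$ small and $B_j:=B_\delta(a_j)$. We may assume that the closures $\bar B_j\subset D$ are disjoint, that $\bar B_j$ contains no $z_i\ne a_j$, and that \eqref{g2} holds with $B_j$ in place of $O_j$. Set $M:=1+2\max_{\bar D}\sum_j|\psi_j|$. There is $h\in\mathcal H$, which in case (b) satisfies \eqref{jets}, such that
$$h<1\ \text{ on }\Sigma,\qquad h(a_j)>-1,\qquad h<-M\ \text{ on }\Sigma\setminus\textstyle\bigcup_jB_j.$$
If $m=2$, or under (H1) or (H2), this follows from Proposition \ref{dense}(ii). Under (H3) with $m\ge3$, either $J=0$ and we take $h\equiv-M-1$, or $\nu$ is supported at $a_1$ and we take $h=-(M+1)\delta^{-4}|x-a_1|^4$.

\medskip\noindent\emph{Step 3. The perturbed profile.}
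On any compact subset of $\bar D\setminus\Sigma$ the function $\vp$ has a negative maximum. Apply this to $\bar D\cap\{h\ge1\}$ and to $(\bar D\setminus\bigcup_jB_j)\cap\{h\ge-M\}$. We find that for all small $t>0$ the function $\vp_1:=\vp+th$ satisfies
\begin{equation}\label{open}
\Big|\max_{\bar B_j}\vp_1\Big|<t,\qquad\vp_1<-Mt\quad\text{on }\bar D\setminus\textstyle\bigcup_jB_j.
\end{equation}
In case (b) we have $\nabla\vp_1(z_i)=0$, and $\nabla^2\vp_1(z_i)$ is not negative definite unless $i$ is rigid. By Propositions \ref{regular} and \ref{dense}(i) we can add to $\vp_1$ an arbitrarily small element of $\mathcal H$ so that \eqref{open} persists, $\vp_1$ satisfies \eqref{g3}, and $\nabla^2\vp_1(z_i)$ has a positive eigenvalue for every non-rigid $i$.

By \eqref{open} and \eqref{g2}, the continuous map
$$c\mapsto\Big(c_j-\max_{\bar B_j}\Big(\vp_1+\sum_{j'}c_{j'}\psi_{j'}\Big)\Big)_{1\le j\le J}$$
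sends $[-2t,2t]^J$ into itself. Let $c$ be a fixed point, given by Brouwer's theorem, and set $\tilde\vp:=\vp_1+\sum_jc_j\psi_j$. Then $\max_{\bar B_j}\tilde\vp=0$, and by the choice of $M$ we have $\tilde\vp<0$ on $\bar D\setminus\bigcup_jB_j$. The first and second derivatives of $\tilde\vp$ at the $z_i$ are those of $\vp_1$.

If $a_j$ is not one of the $z_i$, set $O_j:=B_j$. If $a_j=z_i$, we are in case (b) and $i$ is not rigid. Then $z_i$ is not a maximum point of $\tilde\vp$, so $\tilde\vp(z_i)<0$. In this case we obtain $O_j$ by removing from $B_j$ a small closed ball around $z_i$ on which $\tilde\vp<0$.

\medskip\noindent\emph{Step 4.}
Now $\tilde\vp$ satisfies \eqref{g1}, and in case (b) also \eqref{g3}, while \eqref{g2} still holds. Let $u_\beta$ be given by Proposition \ref{glue}. As $\beta\to\infty$ we have $u_\beta/\beta\to\tilde\vp$ in $L^1(D)$. The distance between $1_De^{nu_\beta}dx$ and $\nu$ is at most $\delta\sum_js_j+o(1)$, apart from the arbitrarily small errors made in Step 1. For fixed $\delta$ we have $\tilde\vp\to\vp$ uniformly on $\bar D$ as $t\to0$. Choosing first $\delta$ small, then $t$ small and finally $\beta$ large completes the proof.
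\hfill$\square$

\medskip

Corollary \ref{cor} follows from Theorem \ref{trm1} and from Theorem \ref{trm2}(b), applied to the multiples of $\delta_{x_0}$.

\section{Some open questions}\label{sec3}

\noindent\emph{1) The hypotheses (H1)--(H3).} Does Theorem \ref{trm2} hold for $m\ge3$ with no further assumption? These hypotheses enter only in Step 2 of its proof. It would therefore be enough to prove Proposition \ref{dense}(ii) for every $\vp\in\mathcal K(\Omega)$, which is a linear problem.

\medskip

\noindent\emph{2) Solutions on the whole domain.} If $\Omega$ is not bounded and convex, which blow-up limits arise with $\Omega_k=\Omega$? For $\Omega=\R^n$ the finiteness of the total volume may impose further conditions.

\medskip

\noindent\emph{3) The threshold.} Is \eqref{depth} optimal also for non-integer $\theta>1$? One would have to place spherical bubbles at distance $\beta_k^{-1/2+o(1)}$ from a non-quantized mass.

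\begin{thebibliography}{99}\small

\bibitem{ARS} Adimurthi, F. Robert, M. Struwe, \emph{Concentration phenomena for Liouville's equation in dimension four}, J. Eur. Math. Soc. \textbf{8} (2006), 171--180.

\bibitem{BP} S. Baraket, F. Pacard, \emph{Construction of singular limits for a semilinear elliptic equation in dimension 2}, Calc. Var. Partial Differential Equations \textbf{6} (1998), 1--38.

\bibitem{bec} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. \textbf{138} (1993), 213--242.

\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CC} S.-Y. A. Chang, W. Chen, \emph{A note on a class of higher order conformally covariant equations}, Discrete Contin. Dyn. Syst. \textbf{7} (2001), 275--281.

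\bibitem{che} X. Chen, \emph{Remarks on the existence of branch bubbles on the blowup analysis of equation $-\Delta u=e^{2u}$ in dimension two}, Comm. Anal. Geom. \textbf{7} (1999), 295--302.

\bibitem{CMM} M. Clapp, C. Mu\~noz, M. Musso, \emph{Singular limits for the bi-Laplacian operator with exponential nonlinearity in $\R^4$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 1015--1041.

\bibitem{hyd} A. Hyder, \emph{Concentration phenomena to a higher order Liouville equation}, arXiv:2001.08334.

\bibitem{HIM} A. Hyder, S. Iula, L. Martinazzi, \emph{Large blow-up sets for the prescribed $Q$-curvature equation in the Euclidean space}, arXiv:1610.06820.

\bibitem{HM1} A. Hyder, L. Martinazzi, \emph{Conformal metrics on $\R^{2m}$ with constant $Q$-curvature, prescribed volume and asymptotic behavior}, Discrete Contin. Dyn. Syst. \textbf{35} (2015), 283--299.

\bibitem{HM2} A. Hyder, L. Martinazzi, \emph{Gluing metrics with prescribed $Q$-curvature and different asymptotic behaviour in high dimension}, arXiv:1804.09261.

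\bibitem{LS} Y. Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. \textbf{43} (1994), 1255--1270.

\bibitem{mar1} L. Martinazzi, \emph{Concentration-compactness phenomena in the higher order Liouville's equation}, J. Funct. Anal. \textbf{256} (2009), 3743--3771.

\bibitem{mar2} L. Martinazzi, \emph{Quantization for the prescribed $Q$-curvature equation on open domains}, Commun. Contemp. Math. \textbf{13} (2011), 533--551.

\bibitem{ren} H. Render, \emph{Real Bargmann spaces, Fischer decompositions, and sets of uniqueness for polyharmonic functions}, Duke Math. J. \textbf{142} (2008), 313--352.

\bibitem{rob} F. Robert, \emph{Quantization effects for a fourth-order equation of exponential growth in dimension 4}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{137} (2007), 531--553.

\bibitem{WY} J. Wei, D. Ye, \emph{Nonradial solutions for a conformally invariant fourth order equation in $\R^4$}, Calc. Var. Partial Differential Equations \textbf{32} (2008), 373--386.

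\end{thebibliography}

\end{document}
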